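\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\LL}{L}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
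\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\be}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Tropical QFT without squares and superabundant curves]{Tropical quantum field theory without squares and multiplicities of superabundant curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a tropical quantum field theory that computes the multiplicity of a tropical curve rather than its square, and we use it to assign multiplicities to superabundant curves. This gives a correspondence theorem for the log Gromov--Witten classes of toric varieties in every genus and dimension, with descendants and with no non-superabundance hypothesis. The vertices are weighted by higher double ramification cycles, whose descendant integrals we evaluate in closed form in genus one.
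\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Correspondence theorems compute Gromov--Witten invariants of toric varieties by counting tropical curves with multiplicities. For plane curves the multiplicity is a product over the vertices \cite{Mik}. In general it is the index of a map of lattices which involves the whole curve \cite{NS,MR20}. Mandel and Ruddat found a local way to compute this index. They defined tropical quantum field theories (TrQFTs), and their main theorem \cite[Thm.~3.9]{MR23} produces one whose value on a rigid tropical curve $\Gamma$ is $\Mult(\Gamma)^2$.

That theorem has two limitations. The square is there to suppress signs, and these signs confine the splitting and polyvector field formulae of \cite{MR23} to genus zero. More seriously, rigid curves are required to be non-superabundant. In positive genus, superabundant curves typically occur once the dimension is at least three or $\psi$-classes are present, and they have no lattice index. We remove both limitations by proving:
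\begin{enumerate}
\item a TrQFT $F$ satisfies $F(\Gamma)(\gamma)=\Mult(\Gamma)$, where $\gamma$ encodes the incidence conditions, see Theorem~\ref{TrQFTThm}. It yields splitting and bracket formulae in every genus, see Corollary~\ref{BracketCor}. In genus one the multiplicity is the absolute value of a supertrace on polyvector fields;

\item for every genus $g$, dimension $r$, degree $\Delta$ and generic incidence conditions $\A$, the log Gromov--Witten class in the Chow group of the moduli space of curves is
\[
\GW_{g,\Delta}(\A)=\sum_\Gamma\frac{\pp(\Gamma)\,F(\Gamma)(\gamma)}{|\Aut\Gamma|}\;\jmath_{\Gamma*}\prod_{V}\DR_{g(V)}(\Delta_V),
\]
see Theorem~\ref{MainThm}. The sum is finite, $\pp(\Gamma)\in[0,1]$ is an explicit combinatorial number, and the vertices carry double ramification cycles of rank $r$. Integrating $\psi$-classes against this identity gives all descendant invariants;

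\item a closed formula for the weight of a genus one vertex, for all $r$ and all descendants, see Theorem~\ref{GenusOneThm}. In genus one the correspondence is therefore entirely combinatorial.
\end{enumerate}

The idea behind (2) is to tilt the edges: the direction $u_E$ of each compact edge is replaced by $u_E+\epsilon\xi_E$ for a generic vector $\xi_E$. A superabundant curve then resolves into finitely many curves $\Gamma$ to which (1) applies, and $\pp(\Gamma)$ is the proportion of tilts that produce $\Gamma$.

We do not obtain a closed formula for the weight of a general vertex of genus at least two. These weights are tautological integrals, computable by \cite{HMPPS}, and they cannot be avoided, see Remarks~\ref{MainRmk} and~\ref{OpenRmk}.

\subsection{A superabundant example}
The following problem is taken from \cite[\S 3]{Par}.

\begin{eg}
Let $r=3$, $g=1$ and $\Delta=(\be_1,\ \be_2,\ -\be_1+n\be_3,\ -\be_2-n\be_3)$ with $n\geq1$. We require the first two legs to lie on fixed lines, at heights $z_1$ and $z_2$. By Theorem~\ref{GenusOneThm}, a trivalent vertex of genus one with two edges of directions $u,u'$ has weight $-|u\wedge u'|^2/24$.

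If $z_1<z_2$, the only contribution comes from the tree in which legs $1$ and $4$ share a vertex, with the genus placed on either vertex. Its multiplicity is $n$, and $|u\wedge u'|=1$ at both vertices. The total is $-n/12$.

If $z_1>z_2$, then legs $1$ and $3$ share a vertex, $|u\wedge u'|=n$, and the trees contribute $-n^3/12$. In addition, the vertical edge can be replaced by two parallel edges of weights $j$ and $n-j$, which gives a superabundant curve. After these two edges are tilted, the cycle closes up only if both four-valent vertices split, in directions $\pm\be_1$ and $\pm\be_2$ modulo $\be_3$. A generic tilt selects exactly one of the four choices, and each has multiplicity $j(n-j)$. The total is again
\[
-\frac{n^3}{12}+\frac12\sum_{j=1}^{n-1}j(n-j)=-\frac n{12}.
\]
\end{eg}

\subsection{Relationship with previously known formulae}
When no superabundant curve occurs, Theorem~\ref{MainThm} reduces to the correspondence theorem of \cite{MR20}.

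The closest earlier work is that of Parker \cite{Par}, who treated invariants without descendants in dimension three, in all genera, using exploded manifolds. He displaces the gluing conditions of a superabundant curve and applies a gluing formula recursively. Wu \cite{Wu} proved an algebraic splitting formula based on such displacements, following the fan displacement rule of \cite{FS}. We take this idea from them. Our Proposition~\ref{DegProp} is a cycle-level form of their formulae and of the decomposition theorem of \cite{ACGS}, for which we give a direct proof. Tilting turns the recursion into a single sum, and we carry this out in all dimensions and with descendants. For other general gluing formulae, see \cite{Ran,HHS}.

Ranganathan and Urundolil Kumaran \cite{RUK} write the same Gromov--Witten classes as products of a logarithmic double ramification cycle with a piecewise polynomial, on a blowup of the moduli space of curves. Theorem~\ref{MainThm} evaluates the pushforward of such a product as a count of tropical curves. For surfaces with a $\lambda_g$ insertion, see \cite{Bou,KSU}.

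In genus one and without descendants, Koyama \cite{Koy} determined the virtual contributions of superabundant curves in dimension three. Cela and Koyama \cite{CK} proved a correspondence theorem in all dimensions for the enumerative counts, which differ from the virtual ones considered here.

\section{Review of tropical curves and their multiplicities}

\begin{ntn}\label{Notation}
We work over an algebraically closed field $\kk$ of characteristic zero, and Chow groups have rational coefficients. Let $N$ be a lattice of rank $r\geq1$, with dual $M$. For a lattice $L$ put $T_L=L\otimes\Gm$, and write $a^v\in T_L$ for the value of the cocharacter $v\in L$ at $a$. The index (divisibility) of $v$ is $|v|$, with $|0|=0$.

Fix a genus $g$, a finite set $I$ with $2g-2+|I|>0$, and a degree $\Delta\colon I\to N$ with $\sum_i\Delta(i)=0$. Put $d=3g-3+|I|$. Fix affine subspaces $\A=(A_i)_{i\in I}$ of $N_\RR$, defined over $\QQ$, whose linear parts $\LL(A_i)$ contain $\Delta(i)$. Put
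\[
Q_i=N/(N\cap\LL(A_i)),\qquad Q=\bigoplus_iQ_i,
\]
and let $q\in Q_\QQ$ be the point that records the positions of the $A_i$. We assume that $N\to Q$ is injective, since otherwise every curve can be translated without violating the conditions. Let $\mu$ be the finite group $\ker(T_N\to T_Q)$.
\end{ntn}

\subsection{Tropical curves}
A \textbf{type} $\Gamma$ is a connected stable graph of genus $g$ with legs indexed by $I$, together with a vector $u_h\in N$ for each flag $h$. We require that $u_i=\Delta(i)$ on the legs, that the vectors on the two flags of a compact edge are opposite, and that the vectors at each vertex sum to zero. Vertices may have positive genus $g(V)$.

We write $\Gamma^{[0]}$ and $\Gamma^{[1]}_c$ for the sets of vertices and compact edges, $V_i$ for the vertex of the leg $i$, and $\Delta_V$ for the family of vectors at $V$. Orient each compact edge $E$ from $\partial^-E$ to $\partial^+E$, and let $u_E$ be the vector on its flag at $\partial^-E$. Define
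\begin{align*}
U_\Gamma\colon N^{\Gamma^{[0]}}\oplus\ZZ^{\Gamma^{[1]}_c}&\longrightarrow N^{\Gamma^{[1]}_c}\oplus Q,\\
(x,\ell)&\longmapsto\bigl((x_{\partial^+E}-x_{\partial^-E}-\ell_Eu_E)_E,\ (x_{V_i})_i\bigr).
\end{align*}
A tropical curve of type $\Gamma$ \textbf{matching} $\A$ is a real solution of $U_\Gamma(x,\ell)=(0,q)$ with all $\ell_E>0$.

\begin{dfn}
A type is \textbf{isolated} if $U_\Gamma$ is injective. It is \textbf{regular} if, in addition, $U_\Gamma$ has finite cokernel. We set $\Mult(\Gamma)=|\det U_\Gamma|$ if $\Gamma$ is regular, and $\Mult(\Gamma)=0$ otherwise.
\end{dfn}

An isolated type carries at most one curve matching $\A$, and it has no compact edge with $u_E=0$. For any type without such edges, dividing out the variables $\ell_E$ gives a map
\[
\Phi\colon N^{\Gamma^{[0]}}\longrightarrow\bigoplus_EN/(N\cap\RR u_E)\oplus Q,
\]
and
\begin{equation}\label{MultPhi}
\Mult(\Gamma)=|\det\Phi|\prod_E|u_E|,
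\end{equation}
where $\det\Phi=0$ if the ranks differ. This is the multiplicity used in \cite{MR20,MR23}. The curves called rigid there are regular and have only vertices of genus zero. For generic $\A$, an isolated curve which is not regular is superabundant: the equations imposed by its compact edges are linearly dependent.

A \textbf{refinement} $\Gamma'$ of $\Gamma$ is obtained by replacing each vertex $V$ by a type $\Gamma'_V$ of genus $g(V)$ and degree $\Delta_V$. We call the compact edges of the $\Gamma'_V$ \textbf{new} and those of $\Gamma$ \textbf{old}, and we put $\Aut(\Gamma'/\Gamma)=\prod_V\Aut\Gamma'_V$. Every type is a refinement of the type $\Gamma_\bullet$ with one vertex and no compact edge.

A type is \textbf{acyclic} if there is no $m\in M$ and no oriented cycle along which $\langle m,u_E\rangle>0$ for every edge. In that case $\langle m,u\rangle$ is a flow without circulation, so $|\langle m,u_E\rangle|\leq\sum_i|\langle m,\Delta(i)\rangle|$ for all $E$ and $m$. Hence \emph{there are only finitely many acyclic types of given genus and degree}.

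\subsection{Log Gromov--Witten classes and double ramification cycles}
Choose smooth projective toric varieties $X$ and $X_i$, with cocharacter lattices $N$ and $Q_i$, such that $N\to Q_i$ induces a morphism $X\to X_i$. Let $\mathcal M$ be the space of basic stable log maps of genus $g$ to $X$, with its toric log structure, with contact orders $\Delta$ \cite{GS,AC}. It has a forgetful map $\pi\colon\mathcal M\to\Mbar_{g,I}$ and an evaluation map $\ev\colon\mathcal M\to\prod_iX_i$. Put
\[
\GW_{g,\Delta}(\A)=\pi_*\bigl(\ev^*[\mathrm{pt}]\cap[\mathcal M]^{\mathrm{vir}}\bigr)\in A_*(\Mbar_{g,I}).
\]
Thus the $i$th marked point is required to lie on the closure of an orbit of the subtorus determined by $\LL(A_i)$. For $\Psi=(s_i)\in\ZZ_{\geq0}^I$ put
\[
\GW_{g,\Delta}(\A,\Psi)=\int\GW_{g,\Delta}(\A)\prod_i\psi_i^{s_i}.
\]
The $\psi$-classes at markings with $\Delta(i)=0$ are pulled back from $\Mbar_{g,I}$ \cite[\S 3]{MR20}, so these numbers include the descendant invariants of \cite{MR20}.

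Let $\cJ\to\Mbar_{g,I}$ be the universal Jacobian of line bundles of multidegree zero. It is a smooth separated group scheme, and $\cJ\otimes N$ parametrizes $T_N$-torsors of multidegree zero. Over $M_{g,I}$ there is the Abel--Jacobi section $\sigma_\Delta=\mathcal O(\sum_i\Delta(i)p_i)$. Let $\overline\sigma_\Delta\subset\cJ\otimes N$ be the closure of its image, and let $e$ be the zero section. We define
\[
\DR_g(\Delta)=e^*[\overline\sigma_\Delta]\in A^{rg}(\Mbar_{g,I}).
\]
For $r=1$ this is the double ramification cycle \cite{Hol,BHPSS}. In general it is the higher double ramification cycle, or toric contact cycle, pushed forward to $\Mbar_{g,I}$ \cite{HPS,RUK}. The proofs of our theorems use only the definition just given.

\section{Tropical quantum field theory without squares}

\subsection{The target category}
A TrQFT is a symmetric monoidal functor from the category of tropical cobordisms to a symmetric monoidal category $\mathfrak C$ \cite[\S 3.1]{MR23}. The objects of the source are finite families of vectors in $N$. Its morphisms are graphs with direction vectors, composed by gluing legs and taken up to contraction of compact edges of direction zero.

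We use the following construction \cite[Thm.~3.6 and Cor.~3.7]{MR23}. Suppose that for each $n\in N/\pm$ we have a commutative Frobenius object $\cC_n$, with pairing $\Tr_n$ and copairing $\Tr_n^\vee$, and morphisms $\kappa_n\colon\cC_n\to\cC_0$ and $\kappa_n^\vee\colon\cC_0\to\cC_n$. Suppose that these are identities for $n=0$, and that
\begin{equation}\label{Adjoint}
\Tr_n\circ(\kappa_n^\vee\otimes\id)=\Tr_0\circ(\id\otimes\kappa_n).
\end{equation}
Then these data define a TrQFT, which may be evaluated using any acyclic flow on a graph. Vertices act by the Frobenius operations of $\cC_0$. A flag of direction $n$ acts by $\kappa_n$ if it flows into its vertex, and by $\kappa_n^\vee$ if it flows out. A source or sink in the middle of an edge acts by $\Tr_n^\vee$ or $\Tr_n$.

The natural traces and edge operators on exterior algebras can be odd maps, which is why \cite{MR23} doubles all lattices. We change the target instead. Let $\mathfrak C$ be the category of finite-dimensional $\ZZ/2$-graded $\QQ$-vector spaces in which a morphism is a \emph{homogeneous linear map, even or odd, up to an overall sign}. Tensor products of maps follow the Koszul rule
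\[
(f\otimes f')(v\otimes v')=(-1)^{\deg f'\deg v}f(v)\otimes f'(v').
\]
The interchange law and the naturality of the Koszul braiding hold up to an overall sign, so $\mathfrak C$ is symmetric monoidal. The endomorphisms of its unit are $\QQ/\pm=\QQ_{\geq0}$. One could also retain the signs as a determinant twist, in the manner of \cite{GK}, but we will not need to.

\subsection{Defining the multiplicity TrQFT}
For $n\in N$ let $\cC_n=\Lambda^*(n^\perp)\subset\Lambda^*M_\QQ=\cC_0$. Choose a basis $m_1,\dots,m_k$ of $n^\perp\cap M$. Put $w=|n|$ if $n\neq0$, and $w=1$ if $n=0$. Let $\tr_n\colon\cC_n\to\QQ$ be $1/w$ times the coefficient of $m_1\wedge\dots\wedge m_k$, and set $\Tr_n(\beta\otimes\beta')=\tr_n(\beta\wedge\beta')$. In the supercommutative algebra $\cC_n\otimes\cC_n$ define
\begin{equation}\label{Copairing}
\Tr_n^\vee=w\prod_{j=1}^k(m_j\otimes1-1\otimes m_j)=w\sum_{J\subset\{1,\dots,k\}}(-1)^{|J^c|}\sgn(J,J^c)\,m_J\otimes m_{J^c},
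\end{equation}
where $\sgn(J,J^c)$ is the sign of the shuffle. For $n\neq0$ let $\kappa_n$ be the inclusion, and let $\kappa_n^\vee$ be the contraction $\iota_n$. Up to sign, all these maps depend only on $\pm n$.

\begin{lem}
These data define a TrQFT $F$ with values in $\mathfrak C$.
\end{lem}

\begin{proof}
The element $\Tr_n^\vee$ annihilates $m\otimes1-1\otimes m$ for all $m\in n^\perp$. Hence $\Tr_n^\vee\cdot(\beta\otimes1)=\Tr_n^\vee\cdot(1\otimes\beta)$ for $\beta\in\cC_n$. By the Koszul rule, $(\Tr_n\otimes\id)\circ(\id\otimes\Tr_n^\vee)$ sends $\beta$ to
\[
(-1)^{k\deg\beta}(\tr_n\otimes\id)\bigl((\beta\otimes1)\cdot\Tr_n^\vee\bigr)=(\tr_n\otimes\id)\bigl(\Tr_n^\vee\cdot(1\otimes\beta)\bigr)=\beta.
\]
The braiding preserves $\Tr_n$ and $\Tr_n^\vee$ up to sign, so the other snake relation also holds in $\mathfrak C$. Thus $\cC_n$ is a commutative Frobenius object. For $n\neq0$ we have $\tr_n\circ\,\iota_n=\pm\tr_0$, and $\iota_n(\beta)\wedge\beta'=\iota_n(\beta\wedge\beta')$ for $\beta'\in\cC_n$. This gives \eqref{Adjoint}.
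\end{proof}

Let $\alpha_i$ be a generator of the top exterior power of $Q_i^*\subset M$. It lies in $\cC_{\Delta(i)}$, and we put $\gamma=\bigotimes_i\alpha_i$. We regard a type as a tropical cobordism from $\Delta$ to $\emptyset$ by setting the genera of its vertices equal to zero.

\begin{thm}\label{TrQFTThm}
For every type $\Gamma$ without compact edges of direction zero,
\[
F(\Gamma)(\gamma)=\Mult(\Gamma).
\]
\end{thm}

\begin{proof}
Use the flow in which every vertex is a sink, and identify $\bigotimes_V\cC_0$ with $\Lambda^*(M_\QQ^{\Gamma^{[0]}})$. Then $F(\Gamma)(\gamma)$ is the absolute value of the top-degree coefficient of a product. This product has a factor $\alpha_i$, placed at $V_i$, for each leg. It has a factor $\Tr^\vee_{u_E}$, placed at the two ends of $E$, for each compact edge. The factors are homogeneous, so their order affects only the overall sign.

By \eqref{Copairing}, the factor of $E$ is $\pm|u_E|$ times the pullback under $\Phi$ of a primitive volume form on $N/(N\cap\RR u_E)$. The factor $\alpha_i$ is the pullback of a primitive volume form on $Q_i$. The top-degree coefficient is therefore $\pm\det\Phi\prod_E|u_E|$, and \eqref{MultPhi} applies.
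\end{proof}

The state spaces of \cite{MR23} are, after tensoring with $\QQ$, the spaces $\cC_n\otimes\cC_n$, and squaring Theorem~\ref{TrQFTThm} gives back the formula of \cite[Thm.~3.9]{MR23}.

\begin{rmk}
For $r\geq2$, no TrQFT with values in ordinary or super real vector spaces computes $\Mult$ itself, whichever states are assigned to the incidence conditions. Take one vertex with legs of directions $\be_1,-\be_1,0,0$. On the last two legs impose a line parallel to $\be_1+j\be_2$ and a hyperplane parallel to $\be_1+j'\be_2,\be_3,\dots,\be_r$, with $j$ even and $j'$ odd. The multiplicity is $|j-j'|$. The second difference of $|j-j'|$ in $j'$ is supported at $j'=j\pm1$, so this matrix has infinite rank. On the other hand, the state space of a leg of direction $0$ is a Frobenius algebra, hence finite-dimensional.
\end{rmk}

\subsection{Splitting and brackets in any genus}
Identify $\cC_n$ with the subspace $z^n\cC_n$ of the space $\QQ[N]\otimes\Lambda^*M$ of polyvector fields. The brackets of \cite[\S 5.2]{MR23} are
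\[
\{z^{n_1}\beta_1,\dots,z^{n_k}\beta_k\}=z^{n}\,\iota_n(\beta_1\wedge\dots\wedge\beta_k),\qquad n=n_1+\dots+n_k.
\]
A flow on a tree sends the fields $z^{\Delta(i)}\alpha_i$ inwards from the legs, and each vertex passes on the bracket of the fields it receives.

\begin{cor}\label{BracketCor}
Let $\Gamma$ be as in Theorem~\ref{TrQFTThm}.
\begin{enumerate}
\item Let $\Gamma^\circ$ be obtained by cutting compact edges of directions $n_1,\dots,n_b$, and let $B$ be either of the linear maps that represent $F(\Gamma^\circ)$. Then
\[
\Mult(\Gamma)=\bigl|B(\gamma\otimes\Tr^\vee_{n_1}\otimes\dots\otimes\Tr^\vee_{n_b})\bigr|.
\]
If $\Gamma^\circ$ is a tree, then $B$ is the composite, formed with the Koszul rule, of the brackets along the flow towards any chosen vertex, followed by the product and $\tr_0$ at that vertex.
\item Suppose that $\Gamma$ has a single cycle, with consecutive vertices $W_1,\dots,W_k$. Let $\zeta_j$ be the product of the fields arriving at $W_j$ from outside the cycle. Let $n$ be the direction of the edge from $W_1$ to $W_k$. Then
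\[
\Mult(\Gamma)=\Bigl|\str\bigl(\{\zeta_k,\cdot\}\circ\dots\circ\{\zeta_1,\cdot\}\colon z^n\cC_n\to z^n\cC_n\bigr)\Bigr|.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is functoriality. A vertex with a single outgoing edge of direction $\pm n$ acts by the product followed by $\kappa_n^\vee=\iota_n$, which is the bracket. For (2), cut the edge from $W_1$ to $W_k$ and let $f$ be the displayed composite. Then $F(\Gamma)(\gamma)=|\Tr_n((f\otimes\id)\Tr_n^\vee)|$. By \eqref{Copairing}, this is the absolute value of the alternating sum of the diagonal entries of $f$ in the basis $m_J$.
\end{proof}

\begin{eg}
Let $r=2$, and let each $\zeta_j$ be a monomial times a vector $v_j\in M$. Let $n_j$ and $n_{j+1}$ be the directions of the edges of the cycle before and after $W_j$, and let $\Omega$ generate $\Lambda^2M$. Then $\{\zeta_j,\cdot\}$ sends $1$ to $\langle n_{j+1},v_j\rangle$ and $\iota_{n_j}\Omega$ to $\langle n_j,v_j\rangle\,\iota_{n_{j+1}}\Omega$. Hence
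\[
\Mult(\Gamma)=\Bigl|\prod_j\langle n_{j+1},v_j\rangle-\prod_j\langle n_j,v_j\rangle\Bigr|.
\]
For $k=3$ this is the example of \cite[\S 3.6]{MR23}, with the relative sign of the two terms now supplied by the theory.
\end{eg}

\section{Multiplicities of superabundant curves}

\subsection{Tilted tropical curves}
Fix $\xi=(\xi_1,\dots,\xi_d)\in N_\QQ^d$. A type has at most $d$ compact edges. A \textbf{labelling} of $\Gamma$ consists of an orientation of each compact edge and an injection $\Gamma_c^{[1]}\to\{1,\dots,d\}$. It attaches a vector $\xi_E$ to each oriented edge. The \textbf{tilted equations} of a labelled type are
\begin{equation}\label{Tilted}
x_{\partial^+E}-x_{\partial^-E}=\ell_E(u_E+\epsilon\xi_E)\quad(E\in\Gamma^{[1]}_c),\qquad x_{V_i}\in A_i\quad(i\in I),
\end{equation}
where $\epsilon$ is a formal variable. We call a power series, or a truncated power series, \textbf{positive} if it is nonzero and its lowest coefficient is positive. A solution of \eqref{Tilted} is positive if all its $\ell_E$ are.

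A type which has a positive solution modulo some power of $\epsilon$ is acyclic. Indeed, along a cycle on which $\langle m,u_E\rangle>0$, the sum $\sum\ell_E\langle m,u_E+\epsilon\xi_E\rangle$ would be both positive and zero.

\begin{dfn}
If $\Gamma$ is regular, then \eqref{Tilted} has a unique solution over $\QQ[[\epsilon]]$ for each labelling. Let $\pp(\Gamma)$ be the proportion of labellings for which this solution is positive. If $\pp(\Gamma)\neq0$, the \textbf{limit} of $\Gamma$ is the tropical curve obtained by setting $\epsilon=0$ and contracting the edges of length zero.
\end{dfn}

The limit does not depend on the labelling. It matches $\A$, and it is isolated, because contracting edges cannot enlarge the kernel of $U_\Gamma$. Only finitely many types have $\pp(\Gamma)\neq0$.

\begin{lem}\label{GenericLem}
There is a nonzero polynomial $\Pi$ on $N_\QQ^d\oplus Q_\QQ$ with the following property. If $\Pi(\xi,q)\neq0$, then every isolated labelled type with a positive solution over $\QQ[[\epsilon]]$ is regular.
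\end{lem}

\begin{proof}
Take an acyclic labelled type which is isolated but not regular. Equations \eqref{Tilted} express $q$ and the vectors $\epsilon\xi_E$ as rational functions of $(x,\ell)$, with denominators $\ell_E$. The source of $U_\Gamma$ has smaller rank than its target, so these functions satisfy a nonzero polynomial relation $\Pi_\Gamma$. A positive solution forces $\Pi_\Gamma(\epsilon\xi,q)=0$ identically in $\epsilon$, and hence $\Pi_\Gamma(\xi,q)=0$. Let $\Pi$ be the product of the finitely many $\Pi_\Gamma$.
\end{proof}

We call $(\xi,\A)$ \textbf{generic} if $\Pi(\xi,q)\neq0$.

\subsection{The Main Theorem}
Let $\jmath_\Gamma\colon\Mbar_\Gamma=\prod_V\Mbar_{g(V),\val(V)}\to\Mbar_{g,I}$ be the gluing map. Given $\Psi$, define the \textbf{vertex weight}
\[
\langle V\rangle=\int_{\Mbar_{g(V),\val(V)}}\DR_{g(V)}(\Delta_V)\prod_{i\,:\,V_i=V}\psi_i^{s_i}.
\]
It vanishes unless $\val(V)=3+(r-3)g(V)+\sum_{V_i=V}s_i$. For $g(V)=0$ it is the multinomial coefficient used in \cite{MR20,MR23}.

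\begin{thm}\label{MainThm}
Let $(\xi,\A)$ be generic. Then, with the sum running over isomorphism classes of regular types,
\begin{equation}\label{MainEqn}
\GW_{g,\Delta}(\A)=\sum_\Gamma\frac{\pp(\Gamma)\,F(\Gamma)(\gamma)}{|\Aut\Gamma|}\;\jmath_{\Gamma*}\prod_V\DR_{g(V)}(\Delta_V)
\end{equation}
in $A_*(\Mbar_{g,I})$. In particular, for every $\Psi$,
\[
\GW_{g,\Delta}(\A,\Psi)=\sum_\Gamma\frac{\pp(\Gamma)\,F(\Gamma)(\gamma)}{|\Aut\Gamma|}\prod_V\langle V\rangle.
\]
Moreover, let $\Gamma_0$ be an isolated tropical curve matching $\A$. The sum of the terms of \eqref{MainEqn} with limit $\Gamma_0$ depends only on the type of $\Gamma_0$ and on the spaces $\LL(A_i)$. If $\Gamma_0$ is regular, then this sum has the single term $\Gamma=\Gamma_0$, and $\pp(\Gamma_0)=1$.
\end{thm}

The proof is given in \S\ref{ProofSection}. The partial sum in the last paragraph is the contribution of $\Gamma_0$. It is defined whether or not $\Gamma_0$ is superabundant, and it does not depend on $\xi$.

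\begin{rmk}\label{MainRmk}
The theorem shows that the tropical count is independent of the positions of the $A_i$ in every genus and dimension. It also shows that the vertex classes cannot be dispensed with. If the only nontrivial condition is a point condition on a leg with $\Delta(i)=0$, then $\Gamma_\bullet$ is regular and \eqref{MainEqn} reads $\GW_{g,\Delta}(\A)=\DR_g(\Delta)$.
\end{rmk}

\section{Degenerating the Abel--Jacobi section}\label{ProofSection}

We realize the Gromov--Witten class as the intersection of a cycle with the zero section of a group scheme. We then move this cycle by one-parameter subgroups and take limits, once for each power of $\epsilon$.

\subsection{The cycle of a type}\label{CycleSection}
Let $\widetilde\cG$ be the stack of triples $(C,\cL,\phi)$. Here $C\in\Mbar_{g,I}$, $\cL$ is a $T_N$-torsor of multidegree zero on $C$, and $\phi_i$ is a point of the $T_{Q_i}$-torsor induced by $\cL|_{p_i}$. The automorphism group of $(\cL,\phi)$ is $\mu$. Dividing by it gives an extension $\cG$ of $\cJ\otimes N$ by the torus $\coker(T_N\to T_Q)$. Thus $\cG$ is a smooth separated group scheme over $\Mbar_{g,I}$, and we again write $e$ for its zero section.

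For a type $\Gamma$ put $\cG_\Gamma=\jmath_\Gamma^*\cG$. A torsor on a glued curve consists of torsors on the pieces $C_V$ together with gluing maps. Rescaling the gluing maps and the $\phi_i$ defines an action of $T_N^{\Gamma^{[1]}_c}\times T_Q$ on $\cG_\Gamma$. It makes the restriction map
\[
\rho\colon\cG_\Gamma\longrightarrow\prod_V\cJ_V\otimes N
\]
a torsor under
\[
T_\Gamma=\coker\bigl(T_N^{\Gamma^{[0]}}\to T_N^{\Gamma^{[1]}_c}\times T_Q\bigr).
\]
The homomorphism here is given by $U_\Gamma(\cdot,0)$, and its kernel is $\mu$.

Let $Y_\Gamma$ parametrize smooth curves $(C_V)\in\Mbar_\Gamma$ together with a nonzero vector $y_E\in T_{p_h}C_{\partial^-E}\otimes T_{p_{h'}}C_{\partial^+E}$ for each compact edge $E$ with flags $h,h'$. It is a $\Gm^{\Gamma^{[1]}_c}$-torsor over the interior of $\Mbar_\Gamma$, so it has dimension $d$. Choose a local coordinate $z_h$ at each $p_h$, and put $t_E=\langle y_E,dz_h\otimes dz_{h'}\rangle$. If $f$ is a rational section of a torsor $\cL$ with order $u_h$ at $p_h$, put $f(h)=(z_h^{-u_h}f)(p_h)\in\cL|_{p_h}$.

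For $y\in Y_\Gamma$ and $\lambda\in T_N^{\Gamma^{[1]}_c}\times T_Q$, there is a unique pair $(\cL,\phi)$ for which $\cL$ has a rational section $f$ on $\bigsqcup_VC_V$ with divisor $\sum_hu_hp_h$ and
\begin{equation}\label{Gluing}
f(h')=\lambda_E\,t_E^{u_E}\,f(h),\qquad f(i)=\lambda_i\,\phi_i.
\end{equation}
The second equation is read in the induced $T_{Q_i}$-torsor. Both equations are independent of the coordinates. Taking $\lambda=1$ defines a morphism
\[
\sigma_\Gamma\colon Y_\Gamma\longrightarrow\cG_\Gamma,
\]
and we normalize the action so that \eqref{Gluing} describes $\lambda\cdot\sigma_\Gamma(y)$.

The map $\sigma_\Gamma$ is equivariant for the homomorphism $\Gm^{\Gamma^{[1]}_c}\to T_\Gamma$ given by the vectors $u_E$. In particular, if $(x,\ell)\in\ker U_\Gamma$, then $\sigma_\Gamma$ is constant on the orbits of the cocharacter $\ell$. It follows that $\sigma_\Gamma$ has finite fibres if $\Gamma$ is isolated, and positive-dimensional fibres otherwise.

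For isolated $\Gamma$, let $[\sigma_\Gamma]$ be the closure of the image of $\sigma_\Gamma$, weighted by the degree of $\sigma_\Gamma$ onto its image. This is a $d$-cycle on $\cG_\Gamma$. We use the same symbol for its pushforward along the finite map $\cG_\Gamma\to\cG$.

\begin{lem}\label{RegularLem}
If $\Gamma$ is regular, then $|\mu|\,e^*[\sigma_\Gamma]=\Mult(\Gamma)\,\jmath_{\Gamma*}\prod_V\DR_{g(V)}(\Delta_V)$.
\end{lem}

\begin{proof}
The homomorphism of tori defined by $U_\Gamma$ has a kernel of order $\Mult(\Gamma)$. Hence $\Gm^{\Gamma^{[1]}_c}\to T_\Gamma$ is an isogeny of degree $\Mult(\Gamma)/|\mu|$. So $\sigma_\Gamma$ maps $Y_\Gamma$ with this degree onto the preimage under $\rho$ of the section $\prod_V\sigma_{\Delta_V}$. Since $\rho$ is smooth, we get
\[
|\mu|\,[\sigma_\Gamma]=\Mult(\Gamma)\,\rho^*\prod_V[\overline\sigma_{\Delta_V}].
\]
Now pull back along the zero section. This commutes with pushforward from $\cG_\Gamma$ to $\cG$.
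\end{proof}

\subsection{Comparison with stable log maps}
The next statement is close to the comparisons made in \cite{BHPSS,RUK}. We prove it in the form we need.

\begin{prop}\label{ComparisonProp}
We have $\GW_{g,\Delta}(\A)=|\mu|\,e^*[\sigma_{\Gamma_\bullet}]$.
\end{prop}

\begin{proof}
Let $\mathfrak M$ be the stack of basic prestable log maps of genus $g$ to $[X/T_N]$ with contact orders $\Delta$. We use two facts from \cite{AW}. First, $\mathfrak M$ is log smooth, so its locus of trivial log structure, which is $M_{g,I}$, is dense. Second, $[\mathcal M]^{\mathrm{vir}}$ is the virtual pullback of $[\mathfrak M]$ for the natural relative obstruction theory. The relative tangent bundle of $X\to[X/T_N]$ is $\mathcal O\otimes N$, so this obstruction theory is dual to $R\Gamma(C,\mathcal O_C)\otimes N$.

A map $C\to[X/T_N]$ determines a $T_N$-torsor $\cL$ on $C$ and a section of the associated bundle $X_\cL$ with fibre $X$. If $\cL$ has multidegree zero, then it descends to the stabilization $\overline C$. Let $\mathfrak M'\subset\mathfrak M$ be the open substack where this holds and where the resulting map from $C$ to the bundle $X_\cL$ over $\overline C$ is stable.

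Let $\mathfrak P\to\Mbar_{g,I}$ be the smooth stack of torsors of multidegree zero, and let $e_{\mathfrak P}$ be the section given by the trivial torsor. A lift of a map to $X$ is a trivialization of $\cL$, so $\mathcal M=\mathfrak M'\times_{\mathfrak P}\Mbar_{g,I}$. The obstruction theory above is the pullback of the cotangent complex of $e_{\mathfrak P}$. Therefore $[\mathcal M]^{\mathrm{vir}}=e_{\mathfrak P}^![\mathfrak M']$.

Let $\mathfrak W\subset\mathfrak M'$ be the open substack where each $p_i$ maps to the open point of $[X_i/T_{Q_i}]$. On $\mathfrak W$, evaluation at $p_i$ supplies a point $\phi_i$. This gives a morphism $\mathfrak W\to\widetilde\cG$, which lifts $\sigma_{\Gamma_\bullet}$ on the dense substack $M_{g,I}$. The map $\widetilde\cG\to\mathfrak P$ is a $T_Q$-torsor, and its pullback along $e_{\mathfrak P}$ is $\Mbar_{g,I}\times T_Q$. The zero section $\tilde e$ of $\widetilde\cG$ factors through $\Mbar_{g,I}\times\{1\}$ in this pullback. By functoriality of Gysin maps, $\tilde e^![\mathfrak W]$ is the class on $\ev^{-1}(1)$ that represents $\ev^*[\mathrm{pt}]\cap[\mathcal M]^{\mathrm{vir}}$.

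We claim that $\mathfrak W\to\widetilde\cG$ is proper. Take a family $(\overline C,\cL,\phi)$ over an affine scheme $S$. Then $X_\cL$ is projective over $S$, and we give it the log structure defined by its toric divisors. Basic stable log maps to $X_\cL$ with the given discrete data form a stack which is proper over $S$ \cite{GS,AC}. The fibre product $\mathfrak W\times_{\widetilde\cG}S$ is the locus where $C\to\overline C$ is the stabilization and where $p_i$ evaluates to $\phi_i$. These conditions are closed, the first by uniqueness of stable limits. This proves the claim.

Since $\widetilde\cG\to\cG$ is a $\mu$-gerbe, the pushforward of $[\mathfrak W]$ to $\widetilde\cG$ is $|\mu|$ times the pullback of $[\sigma_{\Gamma_\bullet}]$. The proposition follows because Gysin maps commute with proper pushforward.
\end{proof}

\subsection{Limits under one-parameter subgroups}
Let $\kk'\supset\kk$ be algebraically closed, and put $R=\kk'[[\varpi]]$ and $K=\kk'((\varpi))$. Let $y\in Y_\Gamma(K)$ be a point whose curves $C_V$ have stable models over $R$. Let $G'$ be the dual graph of the glued special fibre.

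At each new node choose a local equation $z_hz_{h'}=t_E$. For each old edge define $t_E\in K^*$ as in \S\ref{CycleSection}, using coordinates defined over $R$. Let $\ell_E$ be the order of $t_E$, which is positive for new edges. The leading coefficients of the $t_E$ define vectors $y'_E$ at all nodes. Together with the special fibre, they give a point $y'\in Y_{\Gamma'}(\kk')$ for any type $\Gamma'$ with graph $G'$.

Throughout, we extend a vector $\delta\in N^{\Gamma^{[1]}_c}\oplus Q$ by zero on new edges.

\begin{lem}\label{LimitLem}
The point $\varpi^\delta\cdot\sigma_\Gamma(y)$ extends to an $R$-point of $\cG_\Gamma$ if and only if there is a refinement $\Gamma'$ of $\Gamma$ with graph $G'$ and a rational $x$ with $U_{\Gamma'}(x,\ell)=\delta$. In that case $\Gamma'$ is unique, and the special point is $\sigma_{\Gamma'}(y')$. The same holds with $Q=0$ and $\cG=\cJ\otimes N$.
\end{lem}

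\begin{proof}
The statement is unaffected if we replace $\varpi$ by one of its roots, and we do so freely.

Suppose that the point extends. We may represent the extension by a pair $(\cL,\phi)$ over $R$, with a rational section $f$ that satisfies \eqref{Gluing} for $\lambda=\varpi^\delta$. Let $x_W\in N$ be the order of $f$ along a component $W$ of the special fibre.

Near a new node, the divisor of $f$ is Cartier and supported on the special fibre. Such divisors are generated by those of $\varpi$ and $z_h$. So in a local trivialization of $\cL$ we have, for some $u_h\in N$,
\[
f=\varpi^{x_W}z_h^{u_h}\cdot(\text{unit})=\varpi^{x_W}t_E^{u_h}z_{h'}^{-u_h}\cdot(\text{unit}),
\]
where $W$ is the component containing $h$. Put $u_{h'}=-u_h$. The identity above is the analogue of \eqref{Gluing} at the new node, with $\lambda_E=1$. Taking orders in all these equations gives $U_{\Gamma'}(x,\ell)=\delta$.

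The restriction of $\varpi^{-x_W}f$ to the normalization of $W$ is a rational section of $\cL$ with divisor $\sum_hu_hp_h$. Hence $\cL$ has multidegree zero exactly when $u$ is balanced. Taking leading coefficients in the same equations shows that these sections satisfy \eqref{Gluing} for $\Gamma'$, $y'$ and $\lambda=1$. So the special point is $\sigma_{\Gamma'}(y')$.

Conversely, suppose that $\Gamma'$ and an integral $x$ are given. On the stable model of $\bigsqcup_VC_V$, consider the $N$-valued divisor $\sum_hu_hp_h+\sum_Wx_WW$, where $h$ runs over the flags of $\Gamma$. It is Cartier, with local equation $\varpi^{x_W}z_h^{u_h}$ at a new node. Let $\cL$ be its torsor, with tautological section $f$. The gluing maps and the points $\phi_i$ prescribed by \eqref{Gluing} extend over $R$, because $U_{\Gamma'}(x,\ell)=\delta$ says that the orders of the two sides agree. The multidegree is zero because $\Gamma'$ is balanced. So the point extends.

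Finally, the difference of two solutions $x$ is a harmonic function on each compact connected metric graph that replaces a vertex of $\Gamma$. It is therefore constant on each such graph, and the directions of the new edges are unique.
\end{proof}

For rational $\delta$, let $\cR(\Gamma,\delta)$ be the set of isomorphism classes of isolated refinements $\Gamma'$ of $\Gamma$ for which $U_{\Gamma'}(x,\ell)=\delta$ has a solution with $\ell_E>0$ on all new edges. There is no condition on the signs of the old lengths. Each $\Gamma'_V$ is then acyclic, so $\cR(\Gamma,\delta)$ is finite.

\begin{prop}\label{DegProp}
For every isolated type $\Gamma$ and every rational $\delta$, we have in $A_d(\cG)$
\[
[\sigma_\Gamma]=\sum_{\Gamma'\in\cR(\Gamma,\delta)}\frac{[\sigma_{\Gamma'}]}{|\Aut(\Gamma'/\Gamma)|}.
\]
\end{prop}

\begin{proof}
After multiplying $\delta$ by a positive integer, we may assume that $\delta$ and the finitely many solutions $(x,\ell)$ are integral. Consider the map
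\[
Y_\Gamma\times\Gm\longrightarrow\cG_\Gamma\times\mathbb A^1,\qquad(y,\tau)\longmapsto(\tau^\delta\cdot\sigma_\Gamma(y),\tau).
\]
Let $Z$ be the closure of its image, weighted by the degree. The fibre of $Z$ over $\tau=1$ is $[\sigma_\Gamma]$, and it is rationally equivalent to the fibre $Z_0$ over $\tau=0$. We show that $Z_0$ equals the right-hand side as a cycle on $\cG_\Gamma$. This can be checked \'etale locally on $\Mbar_\Gamma$.

Let $B$ be a connected affine \'etale chart which is a versal deformation of a curve, small enough that the dual graphs have no monodromy. The boundary of $B$ is then cut out by smoothing parameters $t_E$, which are part of a coordinate system. We also choose coordinates along the old flags, so that the $t_E$ of the old edges are fibre coordinates on $Y_\Gamma|_B$.

Let $\mathbb K$ be the function field of $Y_\Gamma|_B\times\Gm$. By \cite[Ex.~1.2.3 and Prop.~1.4]{Ful}, $Z_0$ is a sum over the discrete valuations $v$ of $\mathbb K$ which have $v(\tau)>0$ and which have a $d$-dimensional centre on $\cG_\Gamma|_B\times\mathbb A^1$. Such a valuation contributes its centre, weighted by $v(\tau)$ times the degree of the residue field extension.

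We first construct such valuations. Choose a stratum of $B$ and directions on its new edges which define an element $\Gamma'$ of $\cR(\Gamma,\delta)$. Let $(x,\ell)$ be the corresponding solution. Let $B^\circ\subset B$ be the open set on which the smoothing parameters of all other nodes are invertible, and put
\[
B'=\Spec\mathcal O(B^\circ)\bigl[\tau,\ a_E^{\pm1}:E\in\Gamma'^{[1]}_c\bigr]\big/\bigl(t_E-\tau^{\ell_E}a_E:E\text{ new}\bigr).
\]
Then $B'$ is smooth over $\mathbb A^1$. Setting $t_E=\tau^{\ell_E}a_E$ for the old edges as well identifies its function field with $\mathbb K$. The fibre $\{\tau=0\}$ is the $\Gm^{\Gamma'^{[1]}_c}$-bundle over the stratum, that is, a sheet of $Y_{\Gamma'}|_B$. Each of its components defines a valuation with $v(\tau)=1$. By Lemma~\ref{LimitLem}, this valuation contributes the pushforward of that component under $\sigma_{\Gamma'}$. By the uniqueness in that lemma, distinct choices give distinct valuations.

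Next we show that there are no others. Given $v$, embed its valuation ring in $\kk'[[\varpi]]$ so that $\tau=\varpi^{v(\tau)}$. By Lemma~\ref{LimitLem}, the generic point of the centre of $v$ is $\sigma_{\Gamma'}(y')$ for some refinement $\Gamma'$, and the numbers $\ell_E=v(t_E)/v(\tau)$ are part of a solution of $U_{\Gamma'}(x,\ell)=\delta$. The centre has dimension $d=\dim Y_{\Gamma'}$. Hence $y'$ is a generic point, and $\sigma_{\Gamma'}$ has finite fibres. So $\Gamma'$ is isolated and lies in $\cR(\Gamma,\delta)$. On the corresponding $B'$, the valuation $v$ is centred at $y'$, which is a generic point of the smooth divisor $\{\tau=0\}$. Thus $v$ is one of the valuations constructed above.

Finally, a point of $Y_{\Gamma'}|_B$ includes an identification of the dual graph of its curve with the graph of $\Gamma'$, compatible with $\Gamma$. So $Y_{\Gamma'}|_B$ covers each of the divisors of type $\Gamma'$ exactly $|\Aut(\Gamma'/\Gamma)|$ times. This gives the stated coefficients.
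\end{proof}

\subsection{Proof of Theorem~\ref{MainThm}}
For $j\geq0$, let $\cT_j$ be the set of isomorphism classes of isolated labelled types for which \eqref{Tilted} has a positive solution modulo $\epsilon^{j+1}$. Put $\cT_{-1}=\{\Gamma_\bullet\}$. All these types are acyclic.

Write a solution as $\sum_k\epsilon^k(x^{(k)},\ell^{(k)})$. Then \eqref{Tilted} becomes
\[
U_\Gamma(x^{(k)},\ell^{(k)})=\delta^{(k)},\qquad\delta^{(0)}=(0,q),\qquad\delta^{(k)}=\bigl((\ell_E^{(k-1)}\xi_E)_E,0\bigr)\quad(k\geq1).
\]
Since $U_\Gamma$ is injective, the solution modulo $\epsilon^{j+1}$ is unique. In particular, each $\Gamma\in\cT_j$ determines a vector $\delta^{(j+1)}$.

Given $\Gamma'\in\cT_{j+1}$, contract the edges whose lengths vanish modulo $\epsilon^{j+1}$. The solution modulo $\epsilon^{j+1}$ descends, so the result $\Gamma$ lies in $\cT_j$. The equation of order $j+1$ says that the type underlying $\Gamma'$ lies in $\cR(\Gamma,\delta^{(j+1)})$.

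Conversely, let $\Gamma\in\cT_j$ and $\Gamma'\in\cR(\Gamma,\delta^{(j+1)})$, and extend the labelling of $\Gamma$ to $\Gamma'$ in any way. Pull back the solution from $\Gamma$, giving the new edges length zero, and add $\epsilon^{j+1}$ times the solution of $U_{\Gamma'}(x,\ell)=\delta^{(j+1)}$. The result is a positive solution modulo $\epsilon^{j+2}$, so $\Gamma'\in\cT_{j+1}$.

Let $\nu(\Gamma)$ be the number of labellings of $\Gamma$. A labelling of $\Gamma$ has $\nu(\Gamma')/\nu(\Gamma)$ extensions to $\Gamma'$, and $\Aut(\Gamma'/\Gamma)$ acts freely on them. So Proposition~\ref{DegProp} gives, for each $\Gamma\in\cT_j$,
\begin{equation}\label{Step}
\frac{[\sigma_\Gamma]}{\nu(\Gamma)}=\sum_{\substack{\Gamma'\in\cT_{j+1}\\ \Gamma'\mapsto\Gamma}}\frac{[\sigma_{\Gamma'}]}{\nu(\Gamma')}.
\end{equation}
By induction, $[\sigma_{\Gamma_\bullet}]=\sum_{\Gamma\in\cT_j}[\sigma_\Gamma]/\nu(\Gamma)$ for all $j$.

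Suppose that a labelled type lies in $\cT_j$ for infinitely many $j$. By uniqueness, its truncated solutions fit together to a positive solution over $\QQ[[\epsilon]]$. By Lemma~\ref{GenericLem}, it is regular. Conversely, a regular labelled type with a positive solution lies in $\cT_j$ for all large $j$. There are finitely many acyclic labelled types, so for large $j$ the set $\cT_j$ consists exactly of the regular labelled types with a positive solution.

The group $\Aut\Gamma$ acts freely on labellings. Hence a regular type $\Gamma$ underlies $\pp(\Gamma)\nu(\Gamma)/|\Aut\Gamma|$ elements of this set, and
\[
[\sigma_{\Gamma_\bullet}]=\sum_\Gamma\frac{\pp(\Gamma)}{|\Aut\Gamma|}\,[\sigma_\Gamma].
\]
Apply $|\mu|\,e^*$. Proposition~\ref{ComparisonProp}, Lemma~\ref{RegularLem} and Theorem~\ref{TrQFTThm} then give \eqref{MainEqn}. The numerical formula follows from the projection formula.

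The set $\cT_0$ consists of the labelled isolated curves matching $\A$. Iterating \eqref{Step} from the labellings of one such curve $\Gamma_0$ shows that the terms with limit $\Gamma_0$ add up to $|\mu|\,e^*[\sigma_{\Gamma_0}]/|\Aut\Gamma_0|$. This class depends only on the type of $\Gamma_0$ and on $Q$.

Finally, suppose that $\Gamma_0$ is regular. Then $U_{\Gamma_0}(x,\ell)=\delta$ is solvable for every $\delta$. On an isolated refinement, the pullback of this solution is the only solution, and its new edges have length zero. So $\cR(\Gamma_0,\delta)=\{\Gamma_0\}$ for every $\delta$, and only the term $\Gamma_0$ occurs. Its lengths are already positive at $\epsilon=0$, so $\pp(\Gamma_0)=1$.\qed

\section{Vertex weights}

\subsection{Properties of the vertex classes}
For $J\subset I$ with $|J|\geq2$, let $D_J$ be the divisor of curves with a rational tail that carries exactly the markings in $J$. Let $\Delta/J$ be the degree obtained by merging the legs in $J$ into one leg of direction $u_J=\sum_{i\in J}\Delta(i)$. For a partition $\mathcal P$ of $I$, define $\Delta/\mathcal P$ by merging each block. The following properties are familiar; we derive them from our definition.

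\begin{lem}\label{DRLem}
Let $g\geq1$.
\begin{enumerate}
\item If $\Delta$ takes values in a saturated sublattice $N'$ of corank $k$, then $\DR_g(\Delta)$ is $((-1)^g\lambda_g)^k$ times the corresponding class for $N'$.
\item Over curves of compact type, $\sigma_\Delta$ extends to a section and $\DR_g(\Delta)=\sigma_\Delta^*[e]$.
\item The restriction of $\DR_g(\Delta)$ to $D_J$ is $\DR_g(\Delta/J)\times1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the cycle $\overline\sigma_\Delta$ lies in $\cJ\otimes N'$. The normal bundle of $\cJ\otimes N'$ in $\cJ\otimes N$ is the sum of $k$ copies of the dual Hodge bundle, so the self-intersection formula applies.

For (2), one extends the section by twisting with the boundary divisors of compact type. Over a general point of $D_J$ the extension is $\sigma_{\Delta/J}$.

For (3), it remains to show that every component of $\overline\sigma_\Delta$ over $D_J$ dominates $D_J$. Such a component has dimension $d-1$. Apply Lemma~\ref{LimitLem}, with $Q=0$ and $\delta=0$, to a divisorial valuation centred on it. Its generic point then lies in $\sigma_{\Gamma'}(Y_{\Gamma'})$ for a type $\Gamma'$ which has an edge separating $J$, and for which $\ker U_{\Gamma'}$ contains some $(x,\ell)$ with all $\ell_E>0$.

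The map $\sigma_{\Gamma'}$ is constant along the cocharacter $\ell$. It is also constant along the cocharacter of the separating edge. If $\Gamma'$ had a second compact edge, these cocharacters would be independent, and the image would have dimension at most $d-2$. So the component lies generically over the interior of $D_J$, where (2) applies.
\end{proof}

\subsection{A closed formula in genus one}
For a nonempty set $B$ and $s\in\ZZ_{\geq0}^B$, put
\[
c^\lambda(s)=24\int_{\Mbar_{1,B}}\lambda_1\prod_i\psi_i^{s_i},\qquad c(s)=24\int_{\Mbar_{1,B}}\prod_i\psi_i^{s_i}.
\]
These numbers are classical \cite[\S 4.6]{LZ}. With $b=|B|$,
\[
c^\lambda(s)=\binom{b-1}{s},\qquad c(s)=\binom{b}{s}\Bigl(1-\sum_{j=2}^b\frac{(j-2)!\,(b-j)!}{b!}\operatorname{sym}_j(s)\Bigr).
\]
Here $\operatorname{sym}_j$ is the $j$th elementary symmetric polynomial. A multinomial coefficient is zero unless its lower entries add up to the upper one.

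\begin{thm}\label{GenusOneThm}
For all $r\geq1$, all $\Delta$ and all $s\in\ZZ_{\geq0}^I$,
\begin{align*}
24\int_{\Mbar_{1,I}}\DR_1(\Delta)\prod_i\psi_i^{s_i}
={}&\sum_{I=B_0\sqcup B_1\sqcup\dots\sqcup B_r}|u_{B_1}\wedge\dots\wedge u_{B_r}|^2\;c(s|_{B_0})\prod_{j=1}^rc^\lambda(s|_{B_j})\\
&-\sum_{I=B_1\sqcup\dots\sqcup B_r}|u_{B_1}\wedge\dots\wedge u_{B_{r-1}}|^2\prod_{j=1}^rc^\lambda(s|_{B_j}).
\end{align*}
All blocks are nonempty, $B_1,\dots,B_r$ are unordered, and an empty wedge has index $1$. In particular, a genus one vertex without $\psi$-classes contributes only if it is $r$-valent. If its directions are $u_1,\dots,u_r$, its weight is $-|u_1\wedge\dots\wedge u_{r-1}|^2/24$.
\end{thm}

The index in the second sum does not depend on which block is omitted, because the $u_{B_j}$ sum to zero.

\begin{proof}
Let $W(\Delta,s)$ be the integral, and let $W^\lambda(\Delta,s)$ be the same integral with an extra factor $\lambda_1$. On $\Mbar_{1,I}$ we have $\lambda_1^2=0$ and $\psi_i=\lambda_1+\sum_{J\ni i}D_J$. Let $s+1_i$ denote $s$ with its $i$th entry raised by one. Let $s/J$ equal $s$ outside $J$ and $0$ on the merged leg. Lemma~\ref{DRLem}(3) gives
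\begin{align*}
W(\Delta,s+1_i)&=W^\lambda(\Delta,s)+\sum_{J\ni i}\binom{|J|-2}{s|_J}W(\Delta/J,s/J),\\
W^\lambda(\Delta,s+1_i)&=\sum_{J\ni i}\binom{|J|-2}{s|_J}W^\lambda(\Delta/J,s/J).
\end{align*}
The pair $(c,c^\lambda)$ satisfies the same recursions. We claim that, with $\mathcal P$ running over the partitions of $I$,
\begin{align*}
W^\lambda(\Delta,s)&=\sum_{\mathcal P}W^\lambda(\Delta/\mathcal P,0)\prod_{B\in\mathcal P}c^\lambda(s|_B),\\
W(\Delta,s)&=\sum_{\mathcal P}W(\Delta/\mathcal P,0)\prod_{B\in\mathcal P}c^\lambda(s|_B)+\sum_{\mathcal P}\sum_{B_0\in\mathcal P}W^\lambda(\Delta/\mathcal P,0)\,c(s|_{B_0})\prod_{B\neq B_0}c^\lambda(s|_B).
\end{align*}
For $s=0$ this holds because $c(0)=0$, while $c^\lambda(0)$ is $1$ for a singleton and $0$ otherwise. The right-hand sides also satisfy the recursions. To see this, apply the recursion for $c$ or $c^\lambda$ to the block containing $i$, and note that partitions of $I$ with $J$ inside one block are the same as partitions of the merged set. The claim follows by induction on $\sum_is_i$.

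It remains to compute the values at $s=0$. For dimension reasons, $W^\lambda(\Delta,0)$ vanishes unless $|I|=r+1$. Suppose that $I=\{1,\dots,r+1\}$. The class $\lambda_1$ is $1/24$ times the class of the fibre of $\Mbar_{1,I}\to\Mbar_{1,1}$ over a smooth elliptic curve $(C,p_{r+1})$. This fibre consists of curves of compact type, and it maps birationally onto $C^r$. On it, $\sigma_\Delta$ is induced by the homomorphism
\[
C^r\longrightarrow C\otimes N,\qquad(p_i)\longmapsto\sum_ip_i\otimes\Delta(i),
\]
which has degree $|\Delta(1)\wedge\dots\wedge\Delta(r)|^2$. By Lemma~\ref{DRLem}(2), this degree equals $24\,W^\lambda(\Delta,0)$.

Similarly, $W(\Delta,0)$ vanishes unless $|I|=r$. In that case $\Delta$ takes values in a saturated sublattice $N'$ of corank one. Lemma~\ref{DRLem}(1) and the previous computation, applied to $N'$, give $24\,W(\Delta,0)=-|\Delta(1)\wedge\dots\wedge\Delta(r-1)|^2$. Substituting these values proves the theorem.
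\end{proof}

For $r=1$ these integrals were computed in all genera in \cite{BSSZ}. Similar sums of indices over partitions appear in the Euler characteristics of genus one double ramification loci \cite{BN}.

\subsection{Higher genus}
If the directions at a vertex of positive genus span a subspace of codimension at least two, then its weight vanishes, by Lemma~\ref{DRLem}(1) and $\lambda_g^2=0$. If the codimension is one, the weight contains a factor $\lambda_g$, which vanishes outside the locus of compact type. By Lemma~\ref{DRLem}(2), the weight is then a Hodge integral of a product of $r-1$ ordinary double ramification cycles.

\begin{eg}
Let $r=3$ and $\Psi=0$. Only trivalent vertices contribute, and their directions $u,u',-u-u'$ lie in a plane. By \cite[Thm.~2.1]{BR}, for rank one degrees $a$ and $b$,
\[
\int_{\Mbar_{g,3}}\lambda_g\DR_g(a)\DR_g(b)=\frac{(a_1b_2-a_2b_1)^{2g}}{2^{2g}(2g+1)!}.
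\]
Hence $\langle V\rangle$ is the coefficient of $\hbar^{2g(V)}$ in $\sin(D\hbar/2)/(D\hbar/2)$, where $D=|u\wedge u'|$. In this case Theorem~\ref{MainThm} is a non-recursive version, for algebraic log invariants, of Parker's formula \cite{Par}.
\end{eg}

\begin{rmk}\label{OpenRmk}
The remaining weights are those of vertices of genus at least two whose directions span $N_\RR$. Without descendants, the first of these is a five-valent vertex of genus two in dimension four. The class $\DR_g(\Delta)$ is the pushforward of a product of logarithmic double ramification cycles \cite{HPS,RUK}, so each such weight can be computed from the formula of \cite{HMPPS}. We do not know a closed expression for them.
\end{rmk}

\end{document}
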